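# A short proof of the direct product theorem for Frattini-resistant pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snopce and Tanushevski determined when a direct product of pro-$p$ groups is Frattini-resistant or strongly Frattini-resistant. Their proof uses a classification of $p$-adic analytic groups and treats $p=2$ separately. We give a short proof from the definitions, valid for all primes at once. It rests on the identity $(a^bc)^p=(ac)^p[a^p,bd]$, which holds whenever $a,b$ commute with $c,d$. We also show that the theorem holds with the weaker property of Frattini-injectivity in place of Frattini-resistance.

## 1. Introduction

Throughout, $p$ is a prime, subgroups are closed, homomorphisms are continuous, and generation is topological. We write
$$x^y=y^{-1}xy,\quad [x,y]=x^{-1}x^y,\quad H'=[H,H],\quad H^{ab}=H/H',\quad \gamma_3(H)=[H',H].$$
The Frattini subgroup of a pro-$p$ group $H$ is $\Phi(H)=H^pH'$.

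A pro-$p$ group is *Frattini-resistant* if $\Phi(H)\le\Phi(K)$ implies $H\le K$ for all finitely generated subgroups $H$ and $K$. It is *strongly Frattini-resistant* if this holds for all subgroups [4]. It is *absolutely torsion-free* if every subgroup has torsion-free abelianization [6], and *locally absolutely torsion-free* if every finitely generated subgroup is absolutely torsion-free.

**Theorem A** (Snopce–Tanushevski [5]). *Let $G_1,G_2$ be non-trivial pro-$p$ groups and let $G=G_1\times G_2$.*

*(i) $G$ is Frattini-resistant if and only if one factor is torsion-free abelian and the other is locally absolutely torsion-free. In that case $G$ is locally absolutely torsion-free.*

*(ii) $G$ is strongly Frattini-resistant if and only if one factor is torsion-free abelian and the other is absolutely torsion-free. In that case $G$ is absolutely torsion-free.*

### Previous work

As explained in [5], Theorem A generalizes a result of Würfel [6, Proposition 4] and yields a result of Koenigsmann on maximal pro-$p$ Galois groups [2, Proposition 2.2]. The only earlier proof I know is the one in [5]. The later paper [3] quotes the theorem from there.

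The difficult assertion is that one factor must be abelian. The proof of this in [5] uses:

1. the classification of Frattini-resistant $p$-adic analytic pro-$p$ groups [4, Theorem 1.2], and the analyticity of finitely generated powerful groups;
2. two lemmas identifying a quotient of a non-powerful two-generator group, of order $p^3$ for odd $p$ and of order $32$ for $p=2$;
3. two commutator calculations modulo $\gamma_4$ in fibre products over these quotients;
4. a further theorem, that Frattini-resistant pro-$2$ groups are commutator-resistant.

### What is new

Section 2 proves all of Theorem A without any of these four ingredients. They are replaced by Step 3, which uses one explicit three-generator subgroup and a one-line identity. No result of [4] or [5] is assumed.

Steps 1 and 2 streamline arguments of Snopce and Tanushevski ([4, Proposition 4.10] and [5, Lemmas 3.4 and 4.2(i)]). The idea of forcing a commutator $[a,b]$ from one factor into a "diagonal" subgroup is also theirs. They do so by computing powers of $[a,b]$. The new point is to take the $p$th power of $a^bc$ instead, which requires no commutator collection.

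Section 3 proves a strengthening that, as far as I know, is new: for non-trivial direct products, Frattini-injectivity already implies Frattini-resistance. That section is not needed for Theorem A.

### Standard facts

We use the following textbook facts about a pro-$p$ group $H$; see [1, Chapters 0 and 1].

* **(F1)** If $K\le H$ and $KH'=H$, then $K=H$.
* **(F2)** If $H$ is finitely generated, then so is every open subgroup of $H$.
* **(F3)** Commutators are central and bilinear modulo $\gamma_3(H)$. If $H'=\gamma_3(H)$, then $H$ is abelian, because its finite quotients are nilpotent.

## 2. Proof of Theorem A

We regard $G_1$ and $G_2$ as subgroups of $G$ and prove both parts together. In case (i), call a subgroup *admissible* if it is finitely generated. In case (ii), call every subgroup admissible. Say that a group has property **(T)** if all its admissible subgroups have torsion-free abelianization.

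In case (ii), (T) means absolutely torsion-free. In case (i), it is equivalent to being locally absolutely torsion-free. Indeed, assume (T), let $H$ be a subgroup of a finitely generated subgroup $F$, and let $x\in H$ satisfy $x^p\in H'$. For each open normal subgroup $N$ of $F$, the group $HN$ is finitely generated, so $x\in(HN)'\le H'N$. Intersecting over $N$ gives $x\in H'$. The converse is immediate.

### Step 1. The condition is sufficient

Suppose that $G_1$ has (T) and $G_2$ is torsion-free abelian. Let $K\le G$ be admissible, and let $H$ be its projection to $G_1$. Since $G_2$ is central, $K'=H'$. So $K^{ab}$ embeds in the torsion-free group $H^{ab}\times G_2$. Thus $G$ has (T).

Now let $H,K\le G$ be admissible with $\Phi(H)\le\Phi(K)$, and put $L=\langle H,K\rangle$. The images of $H$ and $K$ in $L^{ab}$, written additively, satisfy $p\bar H\le p\bar K$. Since $L^{ab}$ is torsion-free, $\bar H\le\bar K$. Hence $L=KL'$, and (F1) gives $H\le L=K$.

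### Step 2. Both factors must have (T)

From now on, suppose that $G$ is Frattini-resistant, and strongly so in case (ii). Since $\Phi(\langle g\rangle)=\langle g^p\rangle$, for every $g\in G$ and every admissible $K\le G$ we have
$$g^p\in\Phi(K)\ \Longrightarrow\ g\in K. \tag{R}$$
Taking $K=1$ shows that $G$ is torsion-free. Fix $1\neq z\in G_2$, so that $\langle z\rangle\cong\mathbb Z_p$.

Let $H\le G_1$ be admissible, and let $x\in H$ satisfy $x^p\in H'$. For a homomorphism $\chi\colon H\to\mathbb Z/p^n$, put
$$K=\{\,hz^m : h\in H,\ m\in\mathbb Z_p,\ m\equiv\chi(h)\bmod p^n\,\}.$$
This subgroup is open in $H\times\langle z\rangle$, so it is admissible by (F2). It projects onto $H$, so $K'=H'$. By (R), $x\in K$, which means that $\chi(x)=0$. The homomorphisms $\chi$, for all $n$, separate the points of $H^{ab}$, so $x\in H'$.

Thus $G_1$ has (T), and by symmetry so does $G_2$.

### Step 3. One factor must be abelian

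Suppose not. Choose non-abelian subgroups $A=\langle a,b\rangle\le G_1$ and $B=\langle c,d\rangle\le G_2$, and put
$$P=A\times B,\qquad s=[a,b],\qquad t=[c,d],\qquad K=\langle ac,\ bd,\ a^p\rangle .$$

*We have $s\in K$.* Since $a,b$ commute with $c,d$,
$$(a^bc)^p=(a^p)^b\,c^p=(ac)^p\,[a^p,bd]\in\Phi(K).$$
By (R), $a^bc\in K$. Hence $s=(ac)^{-1}(a^bc)\in K$.

*This is impossible.* By Step 2, $A^{ab}$ and $B^{ab}$ are torsion-free, and by (F1) neither is procyclic. So $P^{ab}\cong\mathbb Z_p^4$, with basis the images of $a,b,c,d$. The three generators of $K$ are linearly independent in $P^{ab}$, so $K^{ab}\to P^{ab}$ is injective. As $s\in K\cap P'$, it follows that $s\in K'$.

Modulo $\gamma_3(P)$, the group $K'$ is generated by the commutators of the generators of $K$, namely
$$[ac,bd]=st,\qquad [a^p,bd]\equiv s^p,\qquad [a^p,ac]=1.$$
So $s\equiv(st)^ms^{pn}$ modulo $\gamma_3(P)$ for some $m,n\in\mathbb Z_p$. In the two coordinates, this reads
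$$s^{1-m-pn}\in\gamma_3(A),\qquad t^m\in\gamma_3(B).$$
The two exponents have sum $1-pn$, so one of them is a unit of $\mathbb Z_p$. Therefore $s\in\gamma_3(A)$ or $t\in\gamma_3(B)$, that is, $A'=\gamma_3(A)$ or $B'=\gamma_3(B)$. By (F3), $A$ or $B$ is abelian, a contradiction.

So one factor is abelian. By Step 2 it is torsion-free and the other factor has (T). By Step 1, $G$ then has (T). This proves Theorem A. ∎

## 3. Frattini-injectivity is enough

Following [4], a pro-$p$ group is *Frattini-injective* if $\Phi(H)=\Phi(K)$ implies $H=K$ for all finitely generated subgroups $H$ and $K$. It is *strongly Frattini-injective* if this holds for all subgroups. Resistance clearly implies injectivity. The converse fails in general, for example for some Demushkin pro-$2$ groups [4, Theorem 1.5].

**Theorem B.** *Let $G_1,G_2$ be non-trivial pro-$p$ groups. If $G=G_1\times G_2$ is Frattini-injective, then it is Frattini-resistant. If $G$ is strongly Frattini-injective, then it is strongly Frattini-resistant.*

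*Proof.* Assume that $\Phi$ is injective on the admissible subgroups of $G$. By Step 1, it suffices to recover the conclusions of Steps 2 and 3. We use the following substitute for (R).

> **(I)** Let $K\le G$ be admissible, let $g\in G$, and put $L=\langle K,g\rangle$. Suppose that $N\trianglelefteq L$, that $N\le\Phi(K)$, and that $gN$ is central of order dividing $p$ in $L/N$. Then $g\in K$.

Indeed, adjoining a central element of order dividing $p$ creates no new $p$th powers or commutators. So $\Phi(L/N)=\Phi(K/N)$. Since $N\le\Phi(K)$, this gives $\Phi(L)=\Phi(K)$, and hence $L=K$.

Step 2 uses (R) twice, and (I) applies both times: first with $K=N=1$, then with $g=x$ and $N=H'=K'$. So $G$ is torsion-free and both factors have (T).

Suppose that neither factor is abelian, and take $A,B,P,s,t$ as in Step 3. This time put
$$q=p^2,\qquad r=a^qs^{-1},\qquad K=\langle ac,\ bd,\ r,\ b^p\rangle .$$
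Let $N$ be the normal closure in $A$ of $[r,a]$, $[r,b]$ and $[b^p,a]$. The elements $ac$ and $bd$ act on $A$ by conjugation as $a$ and $b$ do. Hence these three commutators lie in $K'\cap A$, and $K'\cap A$ is normal in $A$. So $N\le K'$.

We now compute in $A/N$, where $r$ and $b^p$ are central. The element $s=r^{-1}a^q$ commutes with $a$. Since $a^b=as$,
$$s^b=r^{-1}(as)^q=s^{1+q}.$$
Conjugating $a$ by $b$ a total of $p$ times therefore gives
$$a=a^{b^p}=as^e,\qquad e=\sum_{i=0}^{p-1}(1+q)^i\equiv p\pmod{p^2}.$$
Thus $s^p=1$, and then $s^b=s$, in $A/N$. So $sN$ is central of order dividing $p$ in $P/N$, and (I) gives $s\in K$.

The contradiction in Step 3 used only two properties of the generators of $K$: they are linearly independent in $P^{ab}$, and their commutators lie in $\langle st,s^p\rangle\gamma_3(P)$. Both hold here. In the basis $a,b,c,d$, the generators have images
$$(1,0,1,0),\quad(0,1,0,1),\quad(q,0,0,0),\quad(0,p,0,0).$$
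Also $[ac,bd]=st$, and the other commutators lie in $\langle s^p\rangle\gamma_3(A)$ because $r,b^p\in\Phi(A)$. So $s\in K$ is again impossible, and one factor is abelian. ∎
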